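\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\SL}{SL}
\newcommand{\OO}{\mathcal O}
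\newcommand{\GG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\tH}{\widehat H}
\newcommand{\tExt}{\widehat{\Ext}{}}
\newcommand{\stHom}{\underline{\Hom}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}

\title[Cluster tilting for blocks over fields and Witt rings]{Higher cluster tilting for blocks\\ over arbitrary fields and Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, for every $d\geq2$, the blocks of finite groups which have a $d$-cluster-tilting module over an arbitrary field of positive characteristic, and those which have a $d$-cluster-tilting lattice over the Witt vectors of an arbitrary perfect field. The main step is to construct $2$-cluster-tilting lattices for all generalized quaternion groups. It follows that the integral group ring of a non-trivial finite group has a $d$-cluster-tilting lattice precisely when $d=2$ and the group has periodic cohomology.
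\end{abstract}
\maketitle

\section{Introduction}
How does higher cluster tilting for a finite group $G$ depend on the ring of coefficients? Let $R$ be a field or a Dedekind domain and let $B$ be a direct factor of $RG$. A $B$-lattice is a finitely generated $B$-module which is projective over $R$; over a field the second condition is empty. For $d\geq2$ a lattice $M$ is $d$-cluster-tilting if
\begin{align*}
\add M&=\{X:\Ext_B^i(M,X)=0\text{ for }0<i<d\}\\
&=\{X:\Ext_B^i(X,M)=0\text{ for }0<i<d\},
\end{align*}
where $X$ runs through the $B$-lattices.

From now on $k$ is any field of characteristic $p>0$. When $k$ is perfect, $\OO=W(k)$ is its ring of Witt vectors and $K$ is the fraction field of $\OO$. For a block $B$ of $kG$ or $\OO G$ we write $D$ for a defect group and $l(B)$ for the number of isomorphism classes of simple $B$-modules, counted without extending scalars.

For algebraically closed $k$, Kringeland~\cite{Kr} recently classified the blocks of $kG$ with a $d$-cluster-tilting module, building on Erdmann--Holm~\cite{EH}, Darp\"o--Kringeland~\cite{DK} and B\"ohmler--Marczinzik~\cite{BM}. Such a module need not descend to a smaller field, so the general case does not follow formally. Our first theorem removes the hypothesis on $k$.

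\begin{maintheorem}\label{thm:field}
Let $k$ be any field of characteristic $p$, let $B$ be a block of $kG$ and let $d\geq2$. Then $B$ has a $d$-cluster-tilting module iff we are in one of the following cases:
\begin{enumerate}
\item $D=1$;
\item $D=C_p$ with $p$ odd, $l(B)=p-1$ and $d=2p-3$;
\item $D=C_7$, $l(B)\in\{3,6\}$ and $d=2$;
\item $D=Q_8$, $l(B)=3$ and $d=3$.
\end{enumerate}
\end{maintheorem}

The list reads as in~\cite{Kr}, but $l(B)$ now depends on the field. For example, the principal block of $\FF_2\SL_2(5)$ has two simple modules. It therefore has no $d$-cluster-tilting module for any $d\geq2$, although by~\cite{BM} it acquires one over $\FF_4$. The theorem also excludes the non-principal blocks of $\FF_4(Q_8\rtimes C_9)$, with $C_9$ acting through $C_3$, which have one simple module over $\FF_4$ and three over $\FF_{64}$.

We prove Theorem~\ref{thm:field} by working with lattices, and for these we also obtain a complete answer.

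\begin{maintheorem}\label{thm:witt}
Let $k$ be any perfect field of characteristic $p$, let $B$ be a block of $W(k)G$ and let $d\geq2$. Then $B$ has a $d$-cluster-tilting lattice iff we are in one of the following cases:
\begin{enumerate}
\item $D=1$;
\item $D$ is cyclic or generalized quaternion and $d=2$;
\item $D=C_p$ and $d$ divides $2l(B)$;
\item $D=Q_8$, $l(B)=3$ and $d=4$.
\end{enumerate}
\end{maintheorem}

Thus the large quaternion groups, which are ruled out in characteristic $2$, all occur over $\ZZ_2$. For cyclic $p$-groups, case (2) is essentially known from work of Endo--Miyata~\cite{EM}, Arnold~\cite{Ar81} and Torrecillas--Weigel~\cite{TW}; compare the results on curve singularities in~\cite{BIKR}. We do not treat ramified coefficient rings.

Jones~\cite{Jo} determined when $\ZZ G$ has finitely many indecomposable lattices, which is the case $d=1$ of our question. We can settle all the other cases.

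\begin{maincorollary}\label{cor:Z}
Let $G\neq1$ and $d\geq2$. Then $\ZZ G$ has a $d$-cluster-tilting lattice iff $d=2$ and every Sylow subgroup of $G$ is cyclic or generalized quaternion.
\end{maincorollary}

Section~\ref{sec:descent} reduces everything to a question about Galois-stable subcategories. In Section~\ref{sec:two} we construct $2$-cluster-tilting lattices for quaternion groups, by describing the lattices without odd Tate cohomology in terms of Mackey functors for the dihedral quotient. In Section~\ref{sec:eight} we use one of these lattices to control the rigid modules of $\SL_2(3)$ through their indices, following an idea of Dehy and Keller~\cite{DeK}. The two non-split cases with $D=Q_8$ are then excluded, one by restriction to $Q_8$ and one by the parity of a discriminant. As in~\cite{Kr}, a key point is that the lifts of the summands give a basis of the character group. Section~\ref{sec:trace} excludes large defect groups for $d\geq3$, and Section~\ref{sec:proofs} assembles the proofs. We use the algebraically closed case of Theorem~\ref{thm:field} from~\cite{Kr}, and the two $3$-cluster-tilting modules verified by computer in~\cite{BM,Kr}. No further machine computation is involved.

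\section{Galois-stable cluster tilting descends}\label{sec:descent}
In this section $R$ is $k$ or $\OO$, and $B$ is a block of $RG$. We call a lattice $M$ \emph{$d$-rigid} if $\Ext^i(M,M)=0$ for $0<i<d$, and \emph{rigid} if it is $2$-rigid. We use Iyama's criterion~\cite{Iy}: a $d$-rigid generator $M$ is $d$-cluster-tilting iff $\End(M)$ has global dimension at most $d+1$, iff every lattice has a $\Hom(M,-)$-exact resolution of length less than $d$ by objects of $\add M$. This holds for lattices as for modules, since every lattice is the kernel of a map between projectives.

Tate duality pairs $\tExt^i(X,Y)$ with $\tExt^{-1-i}(Y,X)$ over $k$, and with $\tExt^{-i}(Y,X)$ over $\OO$. Put $\delta=d+1$ if $R=k$ and $\delta=d$ if $R=\OO$.

\begin{lemma}\label{lem:period}
Let $D\neq1$ and let $M$ be $d$-cluster-tilting. In the stable category, $\add M$ is invariant under $\Omega^j$ iff $\delta$ divides $j$.
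\end{lemma}
\begin{proof}
The group $\Ext^i(M,\Omega^\delta M)$ is dual to $\Ext^{d-i}(M,M)$, so $\Omega^\delta M\in\add M$. If $\add M$ is invariant under $\Omega^j$ and $\delta\nmid j$, then it is invariant under $\Omega^g$ with $g=\gcd(j,\delta)\leq\delta/2<d$. But $\Ext^g(M,\Omega^gM)\neq0$, as $M$ is not projective.
\end{proof}

Let $\bar k$ be an algebraic closure of $k$, let $\bar R$ be $\bar k$ or $W(\bar k)$ as appropriate, and let $\GG=\Aut(\bar k/k)$. The blocks of $\bar R\otimes_RB$ are conjugate under $\GG$ and have defect group $D$. We fix one of them, $\bar B$, with stabilizer $\GG_B$. The simple $\bar B$-modules are defined over a finite field, and $\GG_B$ has $l(B)$ orbits on them. When we say that a lattice over $W(\bar k)$ is defined over a finite field $F$, we mean that it comes from $W(F)$.

\begin{lemma}\label{lem:descent}
If $B$ has a $d$-cluster-tilting lattice, then $\bar B$ has one, say $\bar M$, such that $\add\bar M$ is $\GG_B$-stable. The converse holds if $\bar M$ is defined over a finite field, and this is automatic for $R=k$.
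\end{lemma}
\begin{proof}
A rigid $\bar kG$-module has an open orbit in a module variety defined over $\FF_p$, so it is defined over a finite field.

Being a $d$-rigid generator is unaffected by extension to $\bar R$. So is the global dimension of $\Gamma=\End(M)$, provided that $\Gamma/\rad\Gamma$ is separable over $k$. This proviso is clear for perfect $k$. If $R=k$ and $M$ is rigid, then the first paragraph and the Noether--Deuring theorem give $M\in\add(k\otimes M_0)$ for some $\FF_pG$-module $M_0$, and separability again follows. Hence $M$ is $d$-cluster-tilting iff $\bar R\otimes M$ is. This proves the first claim.

For the converse, realize $\bar M$ over a finite \'etale extension of $R$ and restrict scalars to $R$. The resulting lattice $M$ becomes a sum of the $\GG$-conjugates of $\bar M$ over $\bar R$, so it is $d$-cluster-tilting.
\end{proof}

In particular, over a field we may replace $k$ by its perfect closure.

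\begin{lemma}\label{lem:lift}
Let $B$ be a block of $\OO G$ with generalized quaternion defect group. Reduction modulo $2$ is a bijection from the isomorphism classes of $3$-rigid $B$-lattices to those of rigid $B/2B$-modules, and it preserves indecomposability. All these lattices are $4$-rigid and stably fixed by $\Omega^4$. The lift of a $3$-cluster-tilting module is $4$-cluster-tilting.
\end{lemma}
\begin{proof}
For lattices $L,L'$ we have exact sequences
\[
0\to\Ext^i_B(L,L')/2\to\Ext^i_{B/2B}(L/2,L'/2)\to\Ext_B^{i+1}(L,L')[2]\to0 .
\]
So $3$-rigid lattices have rigid reductions. Every $B/2B$-module $X$ is stably fixed by $\Omega^4$~\cite{ES}, so $\Ext^2(X,X)$ is dual to $\Ext^1(X,X)$. A rigid $X$ therefore has a lift $L$~\cite[Proposition 1.6]{ADS}. The sequences show that $L$ is $4$-rigid, that it is unique, and that $\End(L)/2=\End(X)$. In particular the global dimension of $\End(L)$ is at most one more than that of $\End(X)$.
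\end{proof}

\section{Quaternion groups have \texorpdfstring{$2$}{2}-cluster-tilting lattices}\label{sec:two}
Except in Corollary~\ref{cor:induce}, the field $k$ is algebraically closed in this section.

\begin{theorem}\label{thm:two}
For each cyclic or generalized quaternion $p$-group $P$ there is a $2$-cluster-tilting $\OO P$-lattice $M_P$, defined over $\ZZ_p$, such that the restriction of $M_P$ along any injective homomorphism $H\to P$ lies in $\add M_H$.
\end{theorem}

For example, $M_{Q_8}$ will have nine indecomposable summands up to isomorphism: the six transitive permutation lattices, $\Omega^2\OO$, and two lattices of rank seven. The compatibility with restriction lets us pass to blocks.

\begin{corollary}\label{cor:induce}
Let $k$ be perfect and let $B$ be a block of $\OO G$ with $D$ cyclic or generalized quaternion. Then the component of $\Ind_D^GM_D$ in $B$ is $2$-cluster-tilting.
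\end{corollary}
\begin{proof}
The lattice $M_D$ is $2$-cluster-tilting over $\OO$, by the proof of Lemma~\ref{lem:descent}. The induced lattice is rigid by Mackey's formula, since $M_D$ and ${}^gM_D$ both restrict into $\add M_{D\cap{}^gD}$. If a $B$-lattice $L$ is $\Ext^1$-orthogonal to it on either side, then $\Res_DL\in\add M_D$ by adjunction. Now $L$ is a summand of $\Ind_D^G\Res_DL$.
\end{proof}

Recall that a lattice $L$ is \emph{coflasque} if $H^1(H,L)=0$ for all subgroups $H$, and \emph{flasque} if $\tH^{-1}(H,L)=0$ for all $H$. Duality exchanges the two notions. Write $\Pi_P=\bigoplus_{H\leq P}\OO[P/H]$. The next lemma goes back to Arnold~\cite{Ar81,Ar84}.

\begin{lemma}\label{lem:arnold}
Let $\Delta$ be a cyclic $p$-group or a dihedral $2$-group, where we include $C_2\times C_2$. Every flasque $\OO\Delta$-lattice $F$ fits into an exact sequence
\begin{equation}\label{eq:arnold}
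0\to F\to\Pi^0\to\Pi^1\to0
\end{equation}
with permutation lattices $\Pi^0,\Pi^1$. If $\Delta$ is cyclic or $F$ is also coflasque, then $F$ is a permutation lattice.
\end{lemma}
\begin{proof}
The order $\Gamma=\End(\Pi_\Delta)$ has finite global dimension, because its analogue over $\ZZ$ does~\cite[Theorem 1.7]{BSW}. By~\cite[Theorem A]{Ta} the finitistic dimension of $\Gamma/p$ is at most $2$ in the cyclic case and $3$ in the dihedral case. The same bounds hold for the projective dimensions of $\Gamma$-lattices. Applying $\Hom(\Pi_\Delta,-)$ to a coresolution of the coflasque lattice $F^*$ by free lattices shows that $\Hom(\Pi_\Delta,F^*)$ is a second syzygy of a $\Gamma$-lattice. So it has projective dimension $0$, respectively at most $1$. Dualizing gives \eqref{eq:arnold}, which splits if $F$ is coflasque.
\end{proof}

For cyclic $P$ we can therefore take $M_P=\Pi_P$. From now on $P$ is generalized quaternion of order $2^{m+1}$, with centre $Z=\langle z\rangle$, and $\Delta=P/Z$. Cohomology of $P$ and its subgroups has period dividing four. Call a lattice \emph{even} if it is flasque and coflasque, that is, if its odd Tate cohomology vanishes on all subgroups. Put $\mathcal D=\add(\Pi_P\oplus\Omega^2\Pi_P)$. The objects of $\mathcal D$ are even, and $L$ is even iff $\Ext^1(\mathcal D,L)=0$, iff $\Ext^1(L,\mathcal D)=0$.

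\subsection*{The faithful part}
Let $\Sigma=\OO P/(1+z)$. This is a local symmetric order $\OO[\zeta]\oplus\OO[\zeta]j$, where $\zeta$ is a root of unity of order $2^m$. Its reduced discriminant is generated by $(\zeta-\zeta^{-1})^2$, so it is the square of the maximal ideal of the centre $\OO[\zeta+\zeta^{-1}]$. By the rejection lemma~\cite[\S37]{CR}, the $\Sigma$-lattices without free summands are the lattices over an overorder containing $\Sigma$ with colength one. That overorder has prime discriminant, so it is a non-maximal hereditary order in a $2\times2$ matrix algebra. Hence $\Sigma$ has two non-free indecomposable lattices $T_1,T_2$, both of rank $|P|/4$. For any $\Sigma$-lattice $T$, the $k\Delta$-module $T/2$ is free over each cyclic subgroup of $\Delta$, because the corresponding subring of $\Sigma$ is a discrete valuation ring.

Suppose that $P=Q_8$. Then $T_j/2$ is the two-dimensional module annihilated by a line $\ell_j$ in $\rad k\Delta/\rad^2k\Delta$ which is not defined over $\FF_2$. In particular $H^1(\Delta,T_j/2)=k$. An involution in $\mathrm{GL}_2(\FF_2)$ moves every such line, so outer automorphisms of order two exchange $T_1$ and $T_2$. Those of order three fix both, so $\ell_1,\ell_2$ are the two conjugate lines over $\FF_4$. The $T_j$ are defined over $W(\FF_4)$, as they come from the Hurwitz order.

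For a $\Sigma$-lattice $T$ let $I_T$ be the functor $\Ext^1_{\OO\Delta}(-,T/2)$ on permutation $\OO\Delta$-lattices. We view it as the Mackey functor $H\mapsto H^1(H,T/2)$. It vanishes on cyclic subgroups, and $I_\Sigma=0$.

If $m\geq3$, let $V_1,V_2$ represent the two classes of four-subgroups of $\Delta$. Inducing a rank two lattice from the preimage of $V_j$ gives a $\Sigma$-lattice of rank $|P|/4$. By Shapiro's lemma its functor $I_j$ is given by
\begin{equation}\label{eq:I}
I_j(H)=\{\text{functions }(\Delta/H)^{V_j}\to k\},
\end{equation}
where restriction is pull-back and transfer is summation over fibres. As $I_1\not\cong I_2$, the two induced lattices are $T_1$ and $T_2$. For $m=2$ formula \eqref{eq:I} holds with $V_1=V_2=\Delta$.

The non-cyclic subgroups of $\Delta$ are represented by two chains $V_j=H_{j,2}<\dots<H_{j,m}=\Delta$ with $|H_{j,i}|=2^i$. For $i<m$ we have $I_j(H_{j,i})=k^2$, with the normalizer $H_{j,i+1}$ exchanging the coordinates, and the other functor vanishes on $H_{j,i}$. Between $H_{j,i}$ and $H_{j,i+1}$, transfer is $(a,b)\mapsto(a+b,0)$ and restriction is $(a,b)\mapsto(a,a)$. At $\Delta$ the second coordinate is absent.

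\subsection*{Even lattices as pairs}
Let $L$ be a lattice whose restriction to $Z$ is a permutation lattice, as is the case if $L$ is even. Let $C_L$ and $F_L$ be the invariants and coinvariants of $Z$ on $L$, and put $T_L=L/C_L$. Checking on $\OO$ and $\OO Z$ gives an exact sequence of $\OO\Delta$-modules
\begin{equation}\label{eq:CF}
0\to C_L\to F_L\to T_L/2\to0,
\end{equation}
and shows that $L$ is the fibre product of $F_L$ and $T_L$ over $T_L/2$. Conversely, any surjection from an $\OO\Delta$-lattice onto some $T/2$ arises in this way. For $Z\leq H\leq P$ we have $H^1(H,L)=H^1(H/Z,C_L)$ and $\tH^{-1}(H,L)=\tH^{-1}(H/Z,F_L)$. So $L$ is even iff $C_L$ is coflasque and $F_L$ is flasque. In that case $N_L=H^1(-,F_L)$ is a subfunctor of $I_{T_L}$.

A \emph{pair} $(T,N)$ consists of a $\Sigma$-lattice $T$ and a subfunctor $N\subseteq I_T$. A morphism of pairs is a map $T\to T'$ carrying $N$ into $N'$.

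\begin{lemma}\label{lem:pairs}
The functor $L\mapsto(T_L,N_L)$ from even lattices to pairs is full and dense. If $T_L=0$, then $L$ is a permutation lattice.
\end{lemma}
\begin{proof}
The last claim follows from Lemma~\ref{lem:arnold}. Let $g\colon T_L\to T_{L'}$ be a morphism of pairs. We must lift $F_L\to T_L/2\to T_{L'}/2$ to $F_{L'}$, and the obstruction is a class $o\in\Ext^1(F_L,C_{L'})$. Let $\xi\in N_L(\Pi^1)$ be the class of a sequence \eqref{eq:arnold} for $F_L$. Since $g(\xi)\in N_{L'}(\Pi^1)$, the product $o\xi\in\Ext^2(\Pi^1,C_{L'})$ vanishes. Multiplication by $\xi$ is injective because $\Ext^1(\Pi^0,C_{L'})=0$. Hence $o=0$.

For density we adapt the construction of flasque resolutions in~\cite{CTS}. Given $(T,N)$, choose a permutation lattice $X$ and an extension $0\to T/2\to E\to X\to0$ whose class generates $N$. Choose a map $X'\to E$ from a permutation lattice which is surjective on the fixed points of every subgroup. Its kernel $C$ is coflasque. With $F=\ker(X'\to X)$ we get an exact sequence $0\to C\to F\to T/2\to0$, and the image of $H^1(-,F)$ in $I_T$ is $N$.

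It remains to see that $F$ is flasque. As $H^1(-,F)$ vanishes on cyclic subgroups, $X'\to X$ splits over each of them. The group $\tH^{-2}(H,X)=H_1(H,X)$ is generated by transfers from cyclic subgroups, so $\tH^{-2}(H,X')\to\tH^{-2}(H,X)$ is onto. Thus $\tH^{-1}(H,F)$ embeds in $\tH^{-1}(H,X')=0$.
\end{proof}

Consequently the indecomposable even lattices with $T_L\neq0$ correspond bijectively to the indecomposable pairs.

For $j\in\{1,2\}$ and $1\leq i<m$, let $N_{j,i}(H)\subseteq I_j(H)$ consist of the constant functions if $|H|\leq2^i$, and be zero otherwise. This is a subfunctor, since proper transfers of constants vanish. Let $Y_{j,i}$ be the indecomposable even lattice with pair $(T_j,N_{j,i})$, and let $\mathcal Y$ be the set of these $2(m-1)$ lattices. None of them lies in $\mathcal D$, because $T_L$ has rank $0$ or $|P|/2$ for every indecomposable $L\in\mathcal D$.

\begin{lemma}\label{lem:list}
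There are at most $2(m-1)$ indecomposable even lattices outside $\mathcal D\cup\mathcal Y$. Each has $T_L\in\{T_1,T_2\}$ and $N_L(\Delta)\neq0$.
\end{lemma}
\begin{proof}
We decompose a pair $(T,N)$. Free summands of $T$ split off and correspond to $\OO P$, so assume that there are none. Then $I_T=(I_1\otimes A_1)\oplus(I_2\otimes A_2)$ for vector spaces $A_j$, and all of $\mathrm{GL}(A_1)\times\mathrm{GL}(A_2)$ is induced by automorphisms of $T$.

Fix $j$ and write $A=A_j$. For $2\leq i<m$ the subspace $N_i=N(H_{j,i})\subseteq A\oplus A$ is stable under exchanging the coordinates. Put
\begin{align*}
\fk_i&=\{a:(a,0)\in N_i\},&\fs_i&=\{a+b:(a,b)\in N_i\},\\
\fd_i&=\{a:(a,a)\in N_i\},&\fp_i&=\{a:(a,b)\in N_i\text{ for some }b\}.
\end{align*}
Let $\fk_m$ be the intersection of $N(\Delta)\subseteq A_1\oplus A_2$ with $A$, and let $\fp_m$ be its projection to $A$. The formulas for transfer and restriction give a flag
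\[
\fk_2\subseteq\fs_2\subseteq\fk_3\subseteq\dots\subseteq\fs_{m-1}\subseteq\fk_m\subseteq\fp_m\subseteq\fd_{m-1}\subseteq\dots\subseteq\fp_3\subseteq\fd_2\subseteq\fp_2\subseteq A .
\]
The rule $a\mapsto a+b$ defines an isomorphism $\fp_i/\fd_i\to\fs_i/\fk_i$, which together with the flag determines $N_i$. Likewise $N(\Delta)$ is determined by an isomorphism between the layers $\fp_m/\fk_m$ of the two flags. No layer takes part in two of these $2m-3$ isomorphisms. We can therefore choose bases adapted to the flags and matched by the isomorphisms. The pair then splits into summands belonging to matched couples of basis vectors and to single unmatched vectors.

There are at most $2m-3$ types of summand of the first kind, all with $T$ of rank $|P|/2$. On the other hand $P$ has $2m-3$ classes of non-cyclic subgroups $H$. The lattices $\Ind_H^P\Omega^2\OO\in\mathcal D$ are indecomposable, non-projective and pairwise non-isomorphic, with $T$ of rank $|P|/2$. So they account for all these types.

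An unmatched vector in $\fd_i/\fp_{i+1}$ gives $(T_j,N_{j,i})$, and one in $A/\fp_2$ gives $(T_j,N_{j,1})$. The remaining layers are $\fk_2$ and the $\fk_{i+1}/\fs_i$. They give $m-1$ types for each $j$, all with $N(\Delta)\neq0$.
\end{proof}

\begin{lemma}\label{lem:rigid}
We have $\Ext^1(Y,Y')=0$ for all $Y,Y'\in\mathcal Y$.
\end{lemma}
\begin{proof}
Let $0\to Y'\to E\to Y\to0$ be exact, with $Y=Y_{j,i}$ and $Y'=Y_{j',i'}$. Write $T,F,N,I$ for the data attached to $Y$, and use primes for $Y'$. The lattice $E$ is even. The sequence splits over $Z$, so it induces short exact sequences of the lattices $F$ and $T$.

Suppose that $T_E\cong\Sigma$. Then the connecting map $(T/2)^\Delta\to I'(\Delta)=k$ is onto. So is $F^\Delta\to(T/2)^\Delta$, by \eqref{eq:CF}. By naturality the composite factors through $N'(\Delta)=0$, a contradiction. Hence $T_E$ is a lattice over the hereditary overorder, and $T_E=T'\oplus T$.

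Next, the connecting map $N(H)\to H^2(H,F')$ is zero. Indeed, its values vanish on cyclic subgroups, while \eqref{eq:arnold} embeds $H^2(H,F')$ in the second cohomology of a permutation lattice, which is detected on cyclic subgroups. So $N_E\subseteq I'\oplus I$ meets $I'$ in $N'$ and projects onto $N$. It is thus the graph of a morphism $u\colon N\to I'/N'$.

We claim that $u$ is induced by a map $T\to T'$. If $i=1$ then $N=0$. Otherwise $N$ is generated by the constant $1\in N(H_{j,i})$, so $u=0$ if $j'\neq j$. If $j'=j$, represent $u(1)$ by $(a,b)$. The transfer of $1$ to $H_{j,i+1}$ is zero, so the transfer of $(a,b)$ lies in $N'$. This forces $a=b$, and $u$ is induced by a scalar.

It follows that $(T_E,N_E)\to(T,N)$ has a section. By Lemma~\ref{lem:pairs} it lifts to a map $Y\to E$. The composite $Y\to E\to Y$ is the identity on $T$, hence invertible as $\End(Y)$ is local.
\end{proof}

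\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\mathcal M=\add(\mathcal D\cup\mathcal Y)$, which is rigid by Lemma~\ref{lem:rigid}. The kernel of a right $\mathcal D$-approximation of an even lattice is even, and dually. So the even lattices form a Frobenius category with projective-injective objects $\mathcal D$, as in~\cite{IY}. Its shift $\langle1\rangle$ permutes the indecomposables outside $\mathcal D$, and $\Ext^1(L\langle1\rangle,L)\neq0$ for each of them. Thus $\mathcal Y\langle1\rangle$ and $\mathcal Y\langle-1\rangle$ are disjoint from $\mathcal Y$. By the count in Lemma~\ref{lem:list}, both equal the complement of $\mathcal Y$. A lattice which is $\Ext^1$-orthogonal to $\mathcal M$ on either side is even and has no summand in this complement. Hence $\mathcal M$ is $2$-cluster-tilting.

An even lattice lies in $\mathcal M$ iff it has no \emph{bad} summand, meaning an indecomposable summand $L$ with $T_L$ of rank $|P|/4$ and $N_L(\Delta)\neq0$. This description is invariant under automorphisms of $P$ and of $k$. Our constructions can be carried out over $W(\FF_4)$, so restriction of scalars gives an additive generator $M_P$ defined over $\ZZ_2$.

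For restriction it suffices to treat $Y\in\mathcal Y$ and a subgroup $H$ of index two. If $H$ is cyclic we use Lemma~\ref{lem:arnold}. Otherwise conjugation by $P$ exchanges the two lattices $T_1,T_2$ of $H$: it exchanges the two classes of subgroups $Q_8$ if $|H|\geq16$, and is an outer automorphism of order two if $|H|=8$. So bad summands of $\Res_HY$ come in pairs. As $N_Y(H/Z)$ has dimension at most one, there are none.
\end{proof}

\section{Galois symmetry obstructs cluster tilting for \texorpdfstring{$Q_8$}{Q8}}\label{sec:eight}
The aim of this section is the following result.

\begin{theorem}\label{thm:eight}
Let $k$ be perfect and let $B$ be a block of $\OO G$ with $D=Q_8$. If $l(B)=3$, then $B/2B$ has a $3$-cluster-tilting module. If $l(B)\neq3$, then $B$ has no $4$-cluster-tilting lattice.
\end{theorem}

We first study $G=\SL_2(3)=P\rtimes C_3$ over an algebraically closed field $k$. Its irreducible characters are $\lambda_i$ of degree one and $\mu_i=\mu_0\lambda_i$ of degree two, for $i\in\ZZ/3$, and $\psi$ of degree three. Here $\lambda_i=\lambda_1^i$ and $\mu_0$ is rational. Let $S_i$ be the reduction of $\lambda_i$. The algebra $A=kG$ is $Q(3\mathcal K)^{2,2,2}$. It has arrows $\alpha_i\colon i\to i+1$ and $\beta_i\colon i\to i-1$ with relations
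\[
\alpha_i\alpha_{i+1}=\beta_i\alpha_{i-1}\beta_i,\qquad\beta_i\beta_{i-1}=\alpha_i\beta_{i+1}\alpha_i,\qquad\alpha_i\beta_{i+1}\beta_i=0,
\]
and Loewy length five. By~\cite[Section 3]{Kr} the right module
\begin{equation}\label{eq:Kr}
A\oplus e_0A/\alpha_0\beta_1A\oplus e_0A/\beta_0\beta_2A\oplus e_1A/\beta_1\alpha_0A\oplus\rad e_2A
\end{equation}
is $3$-cluster-tilting.

Let $\MM=\Ind_P^GM_P$, which is $2$-cluster-tilting by Corollary~\ref{cor:induce}. For $P=Q_8$ the lattice $Y_{j,1}$ has rank seven. Indeed, it is the fibre product for the map $\OO\Delta\oplus\OO\to T_j/2$ hitting a generator and the socle, and both summands are needed to make the kernel coflasque. The three lattices $\OO[P/C_4]$ induce to a single indecomposable lattice. The other summands of $M_P$ are $\OO P$, $\OO[P/Z]$, $\OO$, $\Omega^2\OO$, $Y_{1,1}$ and $Y_{2,1}$. Each of these is $G$-stable, and induces to the sum of its three extensions to $G$. At most twelve summands of $\MM$ are moved by $\Omega^2$, namely those coming from the last four lattices.

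We work in the stable category of lattices, where $\Omega^4=1$. Let $\mathsf K$ be the free abelian group on the non-projective indecomposable summands of $\MM$, with the bilinear form $h(X,Y)=\len\stHom(X,Y)$. The form is symmetric by Tate duality. Every lattice $L$ is the cone of a map $f\colon M_1\to M_0$ in $\add\MM$, and its \emph{index} is $\ind L=[M_0]-[M_1]\in\mathsf K$. Part (1) of the next lemma is a version of a theorem of Dehy and Keller~\cite{DeK}.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item Rigid lattices with the same index are stably isomorphic.
\item If $\Ext^1(L,L')=\Ext^3(L,L')=0$, then $\len\stHom(L,L')=h(\ind L,\ind L')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $L$ be rigid, let $\pi\colon M_0\to L$ be the map to the cone, and let $g\colon M_1\to M_0$ be arbitrary. By rigidity $\pi g$ factors through $f$, say $\pi g=\pi uf$. Hence $g=uf+fv$ for some $v$. So $f$ has an open orbit in $\stHom(M_1,M_0)/2$ under the unit groups of the endomorphism algebras modulo $2$. After adding identity maps, a second rigid lattice with the same index is the cone of a map $f'\colon M_1\to M_0$, which also has an open orbit. We may thus assume that $f'=f+2^rg$ with $r\geq1$. Then $(1+2^ru)f(1+2^rv)\equiv f'$ modulo $2^{r+1}$. Since $\stHom(M_1,M_0)$ is killed by $8$, iteration shows that $f$ and $f'$ are isomorphic.

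(2) Put $t(X)=\len\tExt^0(X,L')-\len\tExt^{-1}(X,L')$. The long exact sequence for the triangle of $L$ gives $\len\stHom(L,L')=t(M_0)-t(M_1)$. By Lemma~\ref{lem:period} the odd $\Ext$-groups within $\add\MM$ vanish, so the triangle of $L'$ gives $t(X)=h(X,\ind L')$ for $X\in\add\MM$.
\end{proof}

\begin{proposition}\label{prop:galois}
Let $X$ be a rigid $A$-module, and let $\sigma$ be a ring automorphism of $A$ which is semilinear over an automorphism of $k$. If $\sigma$ fixes the simple modules, then it fixes $X$. If $\sigma$ permutes them cyclically and preserves $\add X$, then $X$ is projective.
\end{proposition}
\begin{proof}
Let $\varphi$ be the automorphism of $\OO G$ which acts on the coefficients as $\sigma$ does, and on $G$ either trivially or by an outer automorphism, so as to fix the $\lambda_i$. Then $\varphi$ fixes the lines $\ell_j$, hence the lattices $Y_{j,1}$. For a $G$-stable lattice of rank prime to three, the three extensions are distinguished by their determinants. The extensions of $\Omega^2\OO$ are the $\Omega^2\lambda_i$. So $\varphi$ fixes every indecomposable summand of $\MM$. By Lemmas~\ref{lem:lift} and~\ref{lem:index}(1) it fixes $X$.

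Suppose that $\sigma$ fixes the simples. Up to an inner automorphism, $\sigma\varphi^{-1}$ lies in the group of $k$-linear automorphisms fixing each $e_i$. These have the form
\[
\alpha_i\mapsto a_i\alpha_i+a_i'\alpha_i\beta_{i+1}\alpha_i,\qquad\beta_i\mapsto b_i\beta_i+b_i'\beta_i\alpha_{i-1}\beta_i .
\]
The relations put no condition on $a_i',b_i'$. With $t_i=a_ib_{i+1}$ they say that $a_0a_1a_2=b_0b_1b_2=t_i^2$ for all $i$. In characteristic two the $t_i$ therefore have a common value $t$, and $t^4=t^3$ gives $t=1$. So the group is connected. It fixes $X$, since all twists of $X$ have open orbits. Hence $\sigma$ fixes $X$.

If $\sigma$ permutes the simples cyclically, then by the first part it acts on rigid modules as tensoring with $S_1$ or $S_2$. So $\Ind_P^G\Res_PX$ lies in $\add X$ and is rigid. Then $\Res_PX$ is rigid. Rigid modules for a $p$-group are projective~\cite[Theorem 8.6]{Tach}.
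\end{proof}

\begin{proposition}\label{prop:four}
A rigid $A$-module has at most four non-isomorphic non-projective indecomposable summands.
\end{proposition}
\begin{proof}
The Euler characteristic $\varepsilon(L)=\sum_{i=0}^3(-1)^i\len\tH^i(G,L)$ is additive and vanishes on the simple $A$-modules, so it depends only on the character of $L$. We have $\varepsilon(\lambda_0)=3$ and $\varepsilon(\lambda_1)=\varepsilon(\lambda_2)=1$. The character $\Ind_{C_4}^G1=\lambda_0+\lambda_1+\lambda_2+\psi$ has value $4$, and the projective characters $\lambda_i+\psi+\mu_{i+1}+\mu_{i-1}$ have value $0$. Hence
\[
\varepsilon(\psi)=-1,\qquad\varepsilon(\mu_0)=1,\qquad\varepsilon(\mu_1)=\varepsilon(\mu_2)=-1 .
\]
Define a symmetric form on $\mathsf K$ by $q(x,y)=h(x,y)-h(x,\Omega^2y)$. By Lemma~\ref{lem:index}(2),
\begin{equation}\label{eq:q}
q(\ind L,\ind L')=\varepsilon(\bar\chi_L\chi_{L'})\qquad\text{if $L\oplus L'$ is $4$-rigid.}
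\end{equation}
The form $q$ descends to the quotient $V$ of $\mathbb R\otimes\mathsf K$ by the image of $1+\Omega^2$, and $\dim V\leq6$. We claim that it is positive definite on $V$.

Let $U_{iji}$ be the uniserial module with factors $S_i,S_j,S_i$. The syzygy of \eqref{eq:Kr} contains $U_{010}\oplus U_{101}\oplus\Omega^2S_2$ as a summand, so this module is rigid. We have $U_{010}=e_0A/\beta_0A$ and $\Omega^2U_{010}=\beta_2\alpha_1A=U_{212}$. The lifts of $U_{010}$ and $U_{101}$ have endomorphism rings of rank two, so their characters are $\lambda_0+\mu_2$ and $\lambda_1+\mu_2$.

Let $s_i,u_i\in V$ be the indices of the lifts of $S_i$ and $U_{i,i+1,i}$. The cohomology of the $\lambda_i$ gives $q(s_i,s_i)=3$ and $q(s_i,s_j)=-1$ for $i\neq j$. Since $U_{202}=\Omega^2U_{101}$ and $\bar\mu_2\mu_2=\lambda_0+\psi$, formula \eqref{eq:q} gives
\[
q(u_0,u_0)=3,\qquad q(u_0,u_2)=-1,\qquad q(u_0,s_2)=-2 .
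\]
Twisting by the $\lambda_i$ and by $\Aut(G)$ preserves $q$ and realizes every permutation of the simples. The transposition of $0$ and $2$ sends $u_0$ to $-u_0$, so $q(u_0,s_0)=2$ and $q(u_0,s_1)=0$. Altogether
\[
q(s_i,s_j)=q(u_i,u_j)=4\delta_{ij}-1,\qquad q(u_i,s_j)=2(\delta_{ij}-\delta_{i-1,j}).
\]
This $6\times6$ matrix has eigenvalues $1$ and $4\pm2\sqrt3$, which are positive. The claim follows.

Now let $M$ be the lift of a rigid module. Suppose that $L,L'\in\add M$ have no projective summands and have the same character modulo projective characters. By \eqref{eq:q} the vector $v=\ind L-\ind L'$ has $q(v,v)=0$, so $v=\Omega^2v$. The rigid lattices $L\oplus\Omega^2L'$ and $L'\oplus\Omega^2L$ then have the same index, so they are isomorphic. As $\Ext^2(M,M)=0$, the lattices $M$ and $\Omega^2M$ have no non-projective summand in common. Hence $L\cong L'$. So the non-projective indecomposable summands of $M$ give linearly independent elements in a group of rank $7-3=4$.
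\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
We return to an arbitrary group $G$. If $l(\bar B)=1$, then $\bar B/2$ is Morita equivalent to $\bar kQ_8$ and has no non-projective rigid module, so Lemma~\ref{lem:lift} finishes the proof. Otherwise $\bar B$ is Morita equivalent to the principal block of $\SL_2(3)$ or of $\SL_2(5)$ over $W(\bar k)$, and these two blocks are derived equivalent; see~\cite{Er} and~\cite[Theorem 1.1]{Ei}. In particular $\bar B$ is split in characteristic zero, with seven irreducible characters. Modulo $2$ the basic algebras are $A$ and $A'=Q(3\mathcal A)_2^2$, the latter with quiver $1\rightleftarrows2\rightleftarrows3$. The group $\GG_B$ acts on the basic algebra by semilinear automorphisms, up to inner ones, and it permutes the three simples through a cyclic group.

Suppose that $l(B)=3$, so that $\GG_B$ fixes the simples. Over $A$ it fixes \eqref{eq:Kr} by Proposition~\ref{prop:galois}. Over $A'$, with radical $J$, the non-projective summands of the module in~\cite{BM} can be written as
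\[
S_3,\qquad e_3A'/e_3J^3e_1A',\qquad e_3A'/e_3A'e_1A',\qquad\Omega^{-2}S_1 ,
\]
so they too are fixed. Lemma~\ref{lem:descent} gives a $3$-cluster-tilting module over $B/2B$.

If $l(B)=1$, then some element of $\GG_B$ acts as a $3$-cycle, which is possible only for $A$. Proposition~\ref{prop:galois} and Lemmas~\ref{lem:descent} and~\ref{lem:lift} show that $B$ has no $4$-cluster-tilting lattice.

Finally let $l(B)=2$, and suppose that $\bar B$ has a $\GG_B$-stable $4$-cluster-tilting subcategory $\add\bar M$. Choose $\sigma\in\GG_B$ acting as a transposition. The block, its simples and the summands of $\bar M$ are defined over a finite field $F$. Replacing $k$ by the fixed field of $\sigma$ on $F$, we may assume that $k$ is finite, that $\bar B=\bar\OO\otimes B$ with $\bar\OO=W(\bar k)$, and that $\sigma$ is the Frobenius automorphism.

By Proposition~\ref{prop:four} and the derived equivalence, $\bar M$ has at most seven non-isomorphic indecomposable summands. Their characters span the character group of $\bar B$, because every lattice has a finite resolution in $\add\bar M$. So they form a basis permuted by $\sigma$, and every $\sigma$-invariant virtual character is an integral combination of orbit sums. Each orbit sum is afforded by a $B$-lattice, since finite fields have trivial Brauer group and the summands are the unique lifts of their reductions. Hence all Schur indices of $KB$ are one. So if $\Gamma\supseteq B$ is a maximal order, then $\bar\Gamma=\bar\OO\otimes\Gamma$ is a $\sigma$-stable product of seven matrix algebras over $\bar\OO$.

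The two exchanged simples come from a primitive idempotent of $B$ whose corner contains the unramified quadratic extension of $\OO$. Over $\bar\OO$ it splits as $e+f$ with $\sigma(e)=f$ and $\sigma(f)=e$. Exactly two irreducible characters involve both simples, each with multiplicity one. They have degrees $3,2$ for $\SL_2(3)$ and $5,6$ for $\SL_2(5)$, so the $2$-adic valuations of $|G|/\chi(1)$ are $3$ and $2$.

Let $\tau=\sum_\chi\chi(1)\chi/|G|$ be the symmetrizing form, and consider the sesquilinear form $\tau(x\sigma(y))$ on the two-dimensional space spanned by $e\bar Bf$. On the lattice $e\bar Bf$ it is unimodular. On the lattice $e\bar\Gamma f$ its determinant has valuation $-(3+2)$. But a change of basis by a matrix $g$ multiplies the determinant by $\det g\cdot\sigma(\det g)$, which has even valuation. This is a contradiction.
\end{proof}

\section{A trace condition excludes large defect groups}\label{sec:trace}
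In this section $k$ is algebraically closed, and $B$ is a block of $\OO G$ with a $d$-cluster-tilting lattice $M$ for some $d\geq3$. We let $G$ act on $\OO G$ by conjugation. Then $\tH^*(G,\OO G)$ is the Tate--Hochschild cohomology ring, and its part of degree zero is a quotient of the centre.

\begin{lemma}\label{lem:trace}
Let $\alpha\in\tH^2(G,\OO G)$ and $\beta\in\tH^{-2}(G,\OO G)$, and let the central element $w$ represent $\beta\alpha$. Then $\chi(w)\in|G|\OO$ for every virtual character $\chi$ of $KB$.
\end{lemma}
\begin{proof}
For $L\in\add M$ the map $\OO G\to\End_\OO(L)$ sends $\alpha$ into $\Ext^2(L,L)=0$. So $w$ acts on $L$ as a transfer from the trivial subgroup, and its trace is divisible by $|G|$. The characters of these $L$ span the character group of $KB$.
\end{proof}

\begin{proposition}\label{prop:large}
The defect group $D$ is neither cyclic of order at least $p^2$ nor generalized quaternion of order at least $16$.
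\end{proposition}
\begin{proof}
For a cyclic $p$-group $C$ let $\theta$ be a generator of $H^2(C,\OO)$. It is invertible in Tate cohomology.

Let $D=\langle c\rangle$ have order at least $p^2$. The stable category of $B$-lattices is equivalent to that of $\OO(D\rtimes E)$, where the inertial quotient $E$ is a $p'$-group acting faithfully~\cite[Chapter 11]{Li}. So we may take $G=D\rtimes E$. Let $\alpha=\tr_D^G(c\theta)$ and $\beta=\tr_D^G(c^{-1}\theta^{-1})$. By Mackey's formula we may take
\[
w=\tr_D^G\Bigl(1+\sum_{1\neq g\in E}\kappa_g\,c^{-1}\,{}^gc\Bigr),\qquad\text{where }{}^g\theta=\kappa_g\theta .
\]
Each $c^{-1}\,{}^gc$ in the sum generates $D$. The permutation character $\chi$ on the cosets of $C_p\rtimes E$ vanishes on generators of $D$, so $\chi(w)=|G|/p$. This contradicts Lemma~\ref{lem:trace}.

Now let $D=Q_{2^n}$ with $n\geq4$. Let $C=\langle c\rangle$ be its cyclic subgroup of index two and $Q\leq C$ the subgroup of order four. Put $N=N_G(Q)\supseteq N_G(D)$ and $H=C_G(Q)$, and let $\OO Ne$ be the Brauer correspondent of $B$. We have $|N:H|=2$, and $\OO He$ is a block with defect group $C$, hence nilpotent. By~\cite{KP} there is an isomorphism
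\begin{equation}\label{eq:KP}
\OO Ne\cong M_r(\OO D)\quad\text{restricting to}\quad\OO He\cong M_r(\OO C),
\end{equation}
and $2^nr$ has the same $2$-part as $|N|$. If a virtual character $\eta$ of $\OO Ne$ corresponds to $\eta_0$ on $D$, then its generalized decomposition number at $u\in D$ is $\eta_0(u)$ times a non-zero constant depending only on $u$; see~\cite{BP} and~\cite[Chapter 8]{Li}.

We first choose $\chi$. Take $\eta_0=\Ind_C^D(\lambda-1)$, with $\lambda$ a linear character of order four. It is realized over $\QQ$, it vanishes except on the elements of $C$ of order at least four, and $\eta_0(c^2)=-4$. So $\eta$ is supported on $\mathcal S=\{x:Q\leq\langle x\rangle\}$, which is a trivial intersection set with normalizer $N$. Hence $\chi=\Ind_N^G\eta$ agrees with $\eta$ on $\mathcal S$ and vanishes outside the conjugates of $\mathcal S$. By Brauer's second main theorem it belongs to $B$. Since $\chi$ vanishes on $2$-regular elements, we have $\chi(\OO G)\subseteq2\OO$. Let the $e$-component of $\Res_N\chi$ correspond to $\eta_0'$ on $D$. The $2$-section of $c^2$ in $N$ lies in $\mathcal S$, so
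\[
\eta_0'(c^2)=-4,\qquad\eta_0'(1)=0 .
\]

Next we choose $\alpha$ and $\beta$. Over $\OO D$, the product of $\tr_C^D(c\theta^{-1})$ and $\tr_C^D(c\theta)$ is represented by $\tr_C^D(c^2-1)=c^2+c^{-2}-2$. Transport these two classes and this central element through \eqref{eq:KP} to get $\beta_1$, $\alpha_1$ and $w_1$. A class is a transfer from $H$ iff it lifts along the multiplication map $\OO Ne\otimes_{\OO He}\OO Ne\to\OO Ne$, and \eqref{eq:KP} respects this condition. So $\alpha_1$ and $\beta_1$ are transfers from $H$, and hence from its defect group $C$.

Put $\alpha=\tr_N^G\alpha_1$ and $\beta=\tr_N^G\beta_1$. For $g\notin N$, an $N$-conjugate of $C$ meets the $g$-conjugate of another one in a group of order at most two, since otherwise $Q={}^gQ$. So Mackey's formula lets us take
\[
w=\tr_N^G(w_1)+\sum_i\tr_{Z_i}^G(x_i),\qquad|Z_i|\leq2,\quad x_i\in(\OO G)^{Z_i}.
\]
Each term of the sum contributes $\chi(x_i)/|Z_i|\in\OO$ to $\chi(w)/|G|$. The first term contributes
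\[
\frac{\chi(w_1)}{|N|}=\frac{r\,\eta_0'(c^2+c^{-2}-2)}{|N|}=-\frac{8r}{|N|},
\]
which has valuation $3-n<0$. This contradicts Lemma~\ref{lem:trace}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
We still need the Galois action for blocks of prime defect. Much stronger descent results for cyclic blocks are proved by Kessar and Linckelmann~\cite{KL}.

\begin{lemma}\label{lem:cyclic}
Let $B$ be a block of $kG$ with $D=C_p$. Then $l(B)$ divides $l(\bar B)$, and $\GG_B$ acts on the non-projective indecomposable $\bar B$-modules as the group generated by $\Omega^{2l(B)}$.
\end{lemma}
\begin{proof}
The Green correspondence with $N_G(D)$ is a $\GG_B$-equivariant stable equivalence between $\bar B$ and a symmetric Nakayama algebra with $l(\bar B)$ simples. The group $\GG_B$ rotates the cyclic quiver of the latter, and $\Omega^2$ acts as the rotation by one step. So $\GG_B$ acts as $\langle\Omega^{2r}\rangle$, where $r$ is the number of orbits on the vertices. The correspondents of the simple $\bar B$-modules have distinct tops, since a surjection between non-projective uniserial modules is stably non-zero. Taking tops is therefore an equivariant bijection from the simples to the vertices, and $r=l(B)$.
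\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
If $D=1$ then $B$ is simple and there is nothing to prove. By Lemma~\ref{lem:descent} we may assume that $k$ is perfect. Each of the two conditions in the theorem implies that $(D,l(\bar B),d)$ is on the list of~\cite[Theorem A]{Kr}: one by Lemma~\ref{lem:descent}, and the other because $l(B)\mid l(\bar B)\mid p-1$ for $D=C_p$ and $l(B)\leq l(\bar B)\leq3$ for $D=Q_8$. So we may assume that $\bar B$ has a $d$-cluster-tilting module.

For $D=C_p$, Lemmas~\ref{lem:period} and~\ref{lem:cyclic} show that the corresponding subcategory is $\GG_B$-stable iff $d+1$ divides $2l(B)$. For $d=2p-3$ this means that $l(B)=p-1$. For $p=7$ and $d=2$ it means that $l(B)\in\{3,6\}$. Lemma~\ref{lem:descent} now gives cases (2) and (3). For $D=Q_8$ and $d=3$, the claim follows from Theorem~\ref{thm:eight} and Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
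Let $D\neq1$, and suppose that $\bar B$ has a $d$-cluster-tilting lattice $\bar M$. We begin with the argument of~\cite{EH}. By Lemma~\ref{lem:period} the non-projective summands of $\bar M$ are periodic. Every lattice has a finite resolution in $\add\bar M$, so its minimal projective resolution has bounded ranks. The block has a trivial source lattice with vertex $D$, whose reduction has complexity equal to the $p$-rank of $D$. Hence $D$ is cyclic or generalized quaternion. Together with Corollary~\ref{cor:induce} this settles $d=2$. For $d\geq3$, Proposition~\ref{prop:large} leaves $D=C_p$ and $D=Q_8$.

Let $D=C_p$, $e=l(\bar B)$ and $d\geq3$. The stable equivalence with $\bar\OO(C_p\rtimes C_e)$ shows that the non-projective indecomposable $\bar B$-lattices are the $\Omega^iX$ for $i\in\ZZ/2e$, with no non-zero stable maps between distinct ones. We may take $X$ to have trivial source, so all of them are defined over a finite field. Thus $\bar B$ has a $d$-cluster-tilting lattice iff $d\mid2e$, an example being $\bar B\oplus\bigoplus_i\Omega^{di}X$. This forces $p$ to be odd. The $2e$ lattices then have distinct indecomposable reductions, so $\GG_B$ acts on them as in Lemma~\ref{lem:cyclic}. By Lemmas~\ref{lem:period} and~\ref{lem:descent}, the block $B$ has a $d$-cluster-tilting lattice iff $d\mid2l(B)$.

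Let $D=Q_8$ and $d\geq3$. By Lemma~\ref{lem:lift} a $d$-cluster-tilting lattice is stably fixed by $\Omega^4$, so $d=4$ by Lemma~\ref{lem:period}. Theorem~\ref{thm:eight} and Lemma~\ref{lem:lift} show that such a lattice exists iff $l(B)=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
By Iyama's criterion, a $\ZZ G$-lattice is $d$-cluster-tilting iff all its completions are. Theorem~\ref{thm:witt}, applied to the principal blocks, shows that the condition on Sylow subgroups is necessary.

Suppose that this condition holds, and let $P$ be a Sylow $p$-subgroup. The double of any $\QQ_pP$-module is defined over $\QQ$, so $M_P\oplus M_P$ comes from a $\ZZ P$-lattice. Induced to $G$, this lattice is $2$-cluster-tilting at $p$, by the proof of Corollary~\ref{cor:induce}, and it is projective at all other primes. The sum over the primes dividing $|G|$ is $2$-cluster-tilting.

Finally suppose that $d\geq3$. Let $p$ be the smallest prime dividing $|G|$, and let $B$ be the principal block of $\ZZ_pG$. If $D$ is cyclic, then $G$ is $p$-nilpotent and $l(B)=1$, which Theorem~\ref{thm:witt} excludes. So $D=Q_8$ and $l(B)=3$, and the simple $B$-modules are absolutely simple. Let $\chi$ be a character of height one in $B$. It is determined by its decomposition numbers, one of which equals $1$, so it is afforded over $\QQ_2$. By the Brauer--Suzuki theorem the involution of $D$ acts in $\chi$ as a scalar. This scalar is $-1$, because blocks with defect group $C_2\times C_2$ have only characters of height zero. So $\Res_D\chi$ contains the irreducible character of degree two with the odd multiplicity $\chi(1)/2$. This is impossible, as that character has Schur index two over $\QQ_2$.
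\end{proof}

{\small\raggedright
}
\end{document}
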